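# A Sharp Lower Bound for Long Mollifiers of $\zeta(s)$

Claude

*Autonomous unpublished manuscript*

**Abstract**

Let $I_T(\theta)$ be the smallest mean square of $1-\zeta(\frac12+it)M(\frac12+it)$ on $[T,2T]$ that can be reached with a mollifier $M$ of length $T^\theta$. We prove, without any hypothesis on the zeros, that

$$\limsup_{T\to\infty} I_T(\theta)\ \geq\ \frac{1+o(1)}{\theta}\qquad(\theta\to\infty).$$

The constant 1 is the one predicted by Farmer's conjecture. Radziwiłł had obtained it under the Riemann Hypothesis and the pair correlation conjecture. We also prove a bound on average over $\theta$ which has the same constant, holds for every large $T$, and extends to automorphic $L$-functions of any degree.

## Contents

1. Introduction
2. Derivation of the bounds
3. The three propositions

A. Proof of Lemma 2

B. Proof of Lemma 3

## 1 Introduction

In [Ra], Radziwiłł asked how well $\zeta(s)$ can be mollified on the critical line by a Dirichlet polynomial of given, possibly very large, length. Fix $A\geq1$. By a *mollifier of length $T^\theta$* we mean a sum

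$$M(s)=\sum_{n\leq T^\theta}a(n)n^{-s},\qquad a(1)=1,\quad |a(n)|\leq T^A, \tag{1}$$

and we put

$$I_T(\theta)=\min_M\ \frac1T\int_T^{2T}\big|1-\zeta(\tfrac12+it)M(\tfrac12+it)\big|^2dt.$$

For Levinson's mollifier, the mean square tends to $1/\theta$ when $\theta<\frac47$ [Co]. Farmer [Fa] conjectured that this holds for all $\theta$, and his conjecture implies the Riemann Hypothesis [BG].

The known lower bounds are in [Ra], and concern coefficients $a(n)\ll n^\varepsilon$. For $\theta<\frac12$, an argument of Soundararajan shows that $1/\theta$ is optimal. For arbitrary $\theta$, Radziwiłł proved the lower bound $c/\theta$ with an unspecified constant $c>0$, and suggested that the true constant is 1. Assuming the Riemann Hypothesis, Montgomery's pair correlation conjecture, and that $a(n)$ is bounded on prime powers, he obtained the lower bound

$$\frac{1+o(1)}{\theta+\frac12}. \tag{2}$$

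We show that the constant 1 can be reached, as $\theta\to\infty$, without these assumptions.

**Theorem 1** *Let $p\leq1$ be the lower limit, as $T\to\infty$, of the proportion of the zeros of $\zeta(s)$ with ordinate in $(T,2T]$ which are simple and on the critical line. Then*

$$\liminf_{\theta\to\infty}\ \Big(\theta\,\limsup_{T\to\infty}I_T(\theta)\Big)\ \geq\ 2-p\ \geq\ 1.$$

Thus no choice of mollifiers improves on Farmer's prediction by a constant factor for large $\theta$, and the bound is best possible if his conjecture is true. Moreover, if any mollifiers attain the prediction, then almost all zeros are simple and on the critical line.

The second result holds for every large $T$, and is more precise. Let $L(s)$ be the standard $L$-function of a unitary cuspidal automorphic representation of $GL_d$ over $\mathbf Q$, the case $L=\zeta$ being included. For $(\log T)^5\leq H\leq T$ put

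$$I(\theta)=\min_M\ \frac1H\int_T^{T+H}\big|1-L(\tfrac12+it)M(\tfrac12+it)\big|^2dt,$$

where $M$ runs over the polynomials (1). This is a non-increasing function of $\theta$.

**Theorem 2** *Let $\theta_0\geq0$, let $k\geq2$ be an integer, and define $\theta_1$ by $\theta_1+d=k(\theta_0+d)$. Then as $T\to\infty$, uniformly in $H$,*

$$\int_{\theta_0}^{\theta_1}\log(1+I(\theta))\,d\theta\ \geq\ d\log k-o(1). \tag{3}$$

Taking $k=2$ and using monotonicity, we get an explicit bound for each length.

**Corollary 1** *For every fixed $\theta\geq0$ we have, as $T\to\infty$,*

$$I(\theta)\ \geq\ 2^{d/(\theta+d)}-1-o(1)\ \geq\ \frac{d\log2}{\theta+d}-o(1).$$

To compare (3) with (2), note that $\log k=\int_{\theta_0}^{\theta_1}(\theta+1)^{-1}d\theta$ when $d=1$, while

$$\log\Big(1+\frac1{\theta+b}\Big)=\frac1{\theta+b+\frac12}+O(\theta^{-3}).$$

So the conditional bound (2) holds unconditionally on average over $\theta$, including its secondary term $\frac12$. In particular, these two formulas and (3) give

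**Corollary 2** *Let $b>\frac12$, and let $\theta_0$ be large enough in terms of $b$. For every large $T$ there is a $\theta\in[\theta_0,2\theta_0+1]$ with $I_T(\theta)>1/(\theta+b)$.*

We do not claim that $I_T(\theta)\geq1/\theta-o(1)$ for each fixed $\theta$. For a prescribed $\theta$ and all large $T$, what we prove is Corollary 1.

The unconditional argument of [Ra] needs a positive proportion of well-spaced zeros on the critical line. No such result is available for an individual cuspidal $L$-function of degree $d\geq3$ (see the introduction of [CKLT]), and we know of no earlier bound like Corollary 1 in that case. The proof of Theorem 2 uses only the number of zeros and their symmetry.

Testing $1-LM$ against sums over zeros is the idea of [Ra], and of [BBLS] for the Nyman–Beurling problem. That a zero of multiplicity $m$ contributes $m^2$ to the latter problem was found by Burnol [Bu]. The expression of a least-squares error through Gram determinants, and the use of outer functions, go back to Szegő's prediction theory [GS]. The main new step is to bound the growth of the determinant by Minkowski's inequality, which is insensitive to the position of the zeros. Section 2 reduces the theorems to three propositions, which are proved in Section 3. Two constructions are left to the appendices.

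**Conventions.** We write $\ell=\log T$, and $\rho=\beta+i\gamma$ for a non-trivial zero. Zeros are counted with multiplicity. For a function $u$ on $\mathbf R$ we put

$$\hat u(z)=\int_{\mathbf R}u(x)e^{-zx}dx,\qquad \|u\|^2=\int_{\mathbf R}|u(x)|^2dx=\frac1{2\pi}\int_{\mathbf R}|\hat u(it)|^2dt.$$

Elements of $L^2[0,D]$ are extended by zero. Implied constants may depend on $L$, on $A$, and on the parameters declared fixed, but not on $T$, $H$ or $M$.

## 2 Derivation of the bounds

We need the following standard properties of $L(s)=\sum\lambda(n)n^{-s}$ (see [IK, Ch. 5]). We have $\lambda(1)=1$, and the series converges absolutely for $\mathrm{Re}(s)>1$. The function $L$ has at most one pole, and grows polynomially in vertical strips. It satisfies

$$L_\infty(s)L(s)=\omega\,\overline{L_\infty(1-\bar s)L(1-\bar s)},\qquad L_\infty(s)=Q^s\prod_{j=1}^d\Gamma\Big(\frac{s+\mu_j}2\Big), \tag{4}$$

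with $|\omega|=1$ and $Q>0$. The non-trivial zeros lie in $0\leq\beta\leq1$, and the number of those with $0<\gamma\leq t$ is

$$N(t)=\frac d{2\pi}\,t\log t+c_Lt+O(\log t). \tag{5}$$

### 2.1 Step 1: exponential sums over the zeros

Fix $0<\varepsilon<\frac1{20}$, and consider the multiset

$$\mathcal Z=\{\rho-\tfrac12\ :\ T+2\varepsilon H<\gamma\leq T+H-2\varepsilon H\}.$$

By (5), and by the symmetry $\rho\mapsto1-\bar\rho$ coming from (4), we have

$$|\mathcal Z|=(1-4\varepsilon+o(1))\frac{dH\ell}{2\pi},\qquad \sum_{z\in\mathcal Z}\mathrm{Re}(z)=0. \tag{6}$$

Let $\mathcal E$ be the space spanned by the functions $x^je^{-zx}$, where $z\in\mathcal Z$ and $j\geq0$ is less than the multiplicity of $z$. It has dimension $|\mathcal Z|$. For $D>0$ define

$$\kappa(D)=\max_{0\neq\varphi\in\mathcal E}\ \frac{|\varphi(0)|^2}{\int_0^D|\varphi(x)|^2dx}.$$

We will bound $\kappa$ from below using the zeros alone, and from above using a mollifier.

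### 2.2 Step 2: the lower bound

**Proposition 1** *For any $D>0$ and any integer $k\geq2$ we have*

$$\int_D^{kD}\kappa(x)\,dx\ \geq\ |\mathcal Z|\log k \tag{7}$$

*and*

$$\kappa(D)\ \geq\ 2\sum_{z\in\mathcal Z,\ \mathrm{Re}(z)>0}\mathrm{Re}(z). \tag{8}$$

This is proved in Section 3.1.

### 2.3 Step 3: the upper bound

**Proposition 2** *Fix $\Theta,B>0$. As $T\to\infty$, uniformly for those $\theta\in[0,\Theta]$ for which $I(\theta)\leq B$, we have*

$$\kappa\big((\theta+d+\varepsilon)\ell\big)\ \leq\ \frac H{2\pi}\Big(\log(1+I(\theta))+o(1)\Big). \tag{9}$$

This is proved in Section 3.2.

**Remark.** Together, (8) and (9) give the inequality between a mollified second moment and the zeros to the right of the critical line that is usually derived from Littlewood's lemma, as in [Sel]. The inequality (7) takes account of the zeros on the line as well.

### 2.4 Step 4: averaging over the length

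We prove Theorem 2. Let $J$ be the integral in (3). We may assume that $J\leq d\log k$. Since $I$ is non-increasing and $\theta_1-\theta_0\geq d$, we then have

$$\log(1+I(\theta))\leq\varepsilon^{-1}d\log k\quad(\theta\geq\theta_0+\varepsilon),\qquad \log(1+I(\theta))\leq\log k\quad(\theta\geq\theta_1).$$

The first inequality allows us to use (9) for $\theta\geq\theta_0+\varepsilon$. Apply (7) with $D=(\theta_0+d+2\varepsilon)\ell$, and substitute $x=(\theta+d+\varepsilon)\ell$. This gives

$$|\mathcal Z|\log k\ \leq\ \frac{H\ell}{2\pi}\int_{\theta_0+\varepsilon}^{\theta_1+(2k-1)\varepsilon}\Big(\log(1+I(\theta))+o(1)\Big)d\theta\ \leq\ \frac{H\ell}{2\pi}\big(J+2k\varepsilon\log k+o(1)\big).$$

By (6), it follows that $J\geq(d-4d\varepsilon-2k\varepsilon)\log k-o(1)$. Since $\varepsilon$ is arbitrarily small, we obtain (3).

### 2.5 Step 5: very long mollifiers

Now take $L=\zeta$ and $H=T$.

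**Proposition 3** *There is a sequence $T_j\to\infty$ with the following property. For every small enough $\varepsilon>0$ there is a $\tau_0\geq2$ such that, for each fixed $\tau\geq\tau_0$, we have along $T=T_j$*

$$\liminf_{j\to\infty}\ \frac{2\pi}T\,\kappa(\tau\ell)\ \geq\ \frac{2-p-16\varepsilon}\tau.$$

This is proved in Section 3.3.

Fix $\theta\geq\tau_0$ and put $\tau=\theta+1+\varepsilon$. For each $j$, either $I_{T_j}(\theta)>1$, or (9) applies with $B=1$. Since $\log(1+I)\leq I$ and $\tau\geq2$, in both cases we find

$$I_{T_j}(\theta)\ \geq\ \frac{2-p-16\varepsilon}{\theta+1+\varepsilon}-o(1).$$

Theorem 1 follows by letting $j\to\infty$, then $\theta\to\infty$, then $\varepsilon\to0$.

## 3 The three propositions

### 3.1 Proposition 1

Let $\mathbf e(x)$ be the column vector whose entries are the functions $x^je^{-zx}$ spanning $\mathcal E$. For $a<b$, the matrix

$$\mathcal G(a,b)=\int_a^b\mathbf e(x)\mathbf e(x)^*dx$$

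is positive definite, because these functions are linearly independent on any interval.

We have $\mathbf e(x+h)=U_h\mathbf e(x)$, where $U_h$ is triangular with diagonal entries $e^{-zh}$, $z\in\mathcal Z$. By (6), $|\det U_h|=1$. Since $\mathcal G(a+h,b+h)=U_h\mathcal G(a,b)U_h^*$, the determinant of $\mathcal G(a,b)$ depends only on $b-a$. We denote it by $\Delta(b-a)$.

Write $\varphi\in\mathcal E$ as $\mathbf c^*\mathbf e$. Then $\int_0^D|\varphi|^2=\mathbf c^*\mathcal G(0,D)\mathbf c$. The Cauchy–Schwarz inequality, with its case of equality, and Jacobi's formula for the derivative of a determinant give

$$\kappa(D)=\mathbf e(0)^*\mathcal G(0,D)^{-1}\mathbf e(0)=-\frac{\partial}{\partial a}\log\det\mathcal G(a,D)\Big|_{a=0}. \tag{10}$$

Hence $\kappa=\Delta'/\Delta$, and the integral in (7) equals $\log(\Delta(kD)/\Delta(D))$.

Minkowski's inequality [HJ, §7.8] states that

$$\det(X+Y)^{1/r}\geq(\det X)^{1/r}+(\det Y)^{1/r}$$

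for positive definite matrices of size $r$. Now $\mathcal G(0,kD)$ is the sum of the $k$ matrices $\mathcal G(jD,(j+1)D)$, $0\leq j<k$, and each has determinant $\Delta(D)$. Therefore $\Delta(kD)\geq k^{|\mathcal Z|}\Delta(D)$, which is (7).

For (8), keep only the $z$ with $\mathrm{Re}(z)>0$, and replace $[0,D]$ by $[0,\infty)$. Neither change increases $\kappa$. Formula (10) remains valid for the new matrix, and now

$$\det\mathcal G(a,\infty)=\exp\Big(-2a\sum\mathrm{Re}(z)\Big)\det\mathcal G(0,\infty).$$

This gives (8). □

**Remark.** There is equality in (7) for any set of distinct multiples of $2\pi i/D$, since $\mathcal G(0,kD)$ is then $kD$ times the identity.

### 3.2 Proposition 2

We use the following duality.

**Lemma 1** *Let $u\in L^2[0,D]$. If $1-\hat u$ vanishes on $\mathcal Z$, with at least the given multiplicities, then $\kappa(D)\leq\|u\|^2$.*

*Proof.* For a basis element $\varphi(x)=x^je^{-zx}$ we have $\int u\varphi=(-1)^j\hat u^{(j)}(z)$. This is 1 if $j=0$ and 0 otherwise, so it equals $\varphi(0)$. By linearity, $\varphi(0)=\int_0^Du\varphi$ for all $\varphi\in\mathcal E$, and we apply the Cauchy–Schwarz inequality. □

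The next lemma turns a mollifier into such a function. It is proved in Appendix A.

**Lemma 2** *Let $M$ be as in (1), with $0\leq\theta\leq\Theta$, and let $D_1=(\theta+d+\varepsilon)\ell-\frac14$. For $T$ large enough there exist $u_0,u_1\in L^2[0,D_1]$ such that:*

*(i) $1-\hat u_1$ vanishes on $\mathcal Z$, with at least the given multiplicities;*

*(ii) $u_0=0$ on $[0,\frac14]$, and $\|u_1-u_0\|\leq T^{-1}$;*

*(iii) we have*

$$\int_T^{T+H}|\hat u_0(it)|^2dt\leq\int_T^{T+H}|1-LM(\tfrac12+it)|^2dt+T^{-1},\qquad \int_{t\notin[T,T+H]}|\hat u_0(it)|^2dt\leq T^{-1}.$$

This already gives (9) with $I(\theta)$ in place of $\log(1+I(\theta))$. To gain the logarithm we multiply by a damping factor, which is constructed in Appendix B.

**Lemma 3** *Fix $0<c\leq1$ and $\eta>0$. For $T$ large enough there exists $v\in L^2[0,\frac14]$ such that*

$$\|v\|^2\leq\frac H{2\pi}(c-1-\log c+\eta),$$

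*and such that $G=1-\hat v$ satisfies $|G(it)|\leq2$ for all real $t$, and $|G(it)|^2\leq c+\eta$ for $T\leq t\leq T+H$.*

Now let $M$ attain the minimum $I=I(\theta)\leq B$. Fix $0<\eta<1$, let $I'$ be the least multiple of $\eta$ with $I'\geq I$, and put $c=(1+I')^{-1}$. Only finitely many values of $c$ occur, so Lemma 3 applies uniformly. Put

$$u=v+u_1-v*u_1,\qquad u'=v+u_0-v*u_0.$$

Then $u$ is supported in $[0,(\theta+d+\varepsilon)\ell]$, and $1-\hat u=G\cdot(1-\hat u_1)$ vanishes on $\mathcal Z$. Since $\hat u-\hat u'=G\cdot(\hat u_1-\hat u_0)$, we have $\|u-u'\|\leq2T^{-1}$.

By (ii), the function $u_0-v*u_0$ vanishes on $[0,\frac14]$, so it is orthogonal to $v$. Hence

$$\begin{aligned}2\pi\|u'\|^2&=2\pi\|v\|^2+\int_{\mathbf R}|G(it)\hat u_0(it)|^2dt\\ &\leq H\big(c-1-\log c+\eta+(c+\eta)I\big)+O(T^{-1}).\end{aligned}$$

Our choice of $c$ gives $c(1+I)\leq1$ and $-\log c\leq\log(1+I)+\eta$. Therefore

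$$2\pi\|u\|^2\leq H\big(\log(1+I)+(B+2)\eta+o(1)\big).$$

As $\eta$ is arbitrary, Lemma 1 gives (9). □

### 3.3 Proposition 3

Let $N_T\sim T\ell/2\pi$ be the number of zeros of $\zeta$ with $T<\gamma\leq2T$. Only these zeros are considered in this section. We use two known results.

The first is Fujii's unconditional estimate ([Fu], see [Tit, §9.25]), which rests on Selberg's density theorem [Sel]. It gives

$$\int_{T-1}^{2T}\big(N(t+\ell^{-1})-N(t)\big)^2dt\ll T,$$

and hence

$$\#\{(\rho,\rho'):|\gamma-\gamma'|\leq(2\ell)^{-1}\}\ll N_T. \tag{11}$$

The second is the mean value theorem of Montgomery and Vaughan [MV]. If the real numbers $t_r$ are at mutual distance at least $h$, then for any $X>0$

$$\int_0^X\Big|\sum_ra_re^{-it_rx}\Big|^2dx=\big(X+O(h^{-1})\big)\sum_r|a_r|^2, \tag{12}$$

with an absolute implied constant.

Start with a sequence $T_j$ along which the proportion of simple critical zeros tends to $p$.

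**First case:** for some $\eta>0$ and infinitely many $j$, at least $\eta N_T$ zeros satisfy $\beta-\frac12\geq\eta/\ell$.

We keep only these $j$. If $\varepsilon\leq\eta/10$, then at least $\frac12\eta N_T$ of these zeros contribute to $\mathcal Z$ for large $j$. By (8), $\kappa(D)\geq\eta^2N_T/\ell$ for every $D$. The proposition then holds with $\tau_0=2+2\eta^{-2}$.

**Second case:** for each $\eta>0$, only $o(N_T)$ zeros satisfy $|\beta-\frac12|\geq\eta/\ell$.

By the symmetry of the zeros, this is the only other possibility. List the ordinates as $\gamma_1\leq\gamma_2\leq\cdots$, and call the numbers $(\gamma_{i+1}-\gamma_i)\ell$ the *gaps*. Their mean is bounded. After passing to a subsequence, their distribution therefore converges weakly to a probability measure $\nu$ on $[0,\infty)$. Choose $\eta_j\to0$ so slowly that

- all but $o(N_T)$ zeros satisfy $|\beta-\frac12|\leq\eta_j/\ell$;
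- the proportion of gaps which are $\leq\eta_j$ is at least $\nu(\{0\})-o(1)$.

Cut the list of zeros at each gap $>\eta_j$, and call the pieces *clusters*. A zero which is alone in its cluster is simple and on the critical line, since no other zero has the same ordinate.

Let $\varepsilon$ be given. For fixed $m_0$ and large $j$, a zero in a cluster of size $>m_0$ has at least $m_0$ ordinates within $(2\ell)^{-1}$ of its own. By (11), we can fix $m_0$ so that such clusters contain at most $\varepsilon N_T$ zeros. Then fix $\delta>0$ with $m_0\,\nu((0,\delta])\leq\varepsilon$.

Call a cluster *good* if it has size at most $m_0$, if it is followed by a gap $>\delta$, and if all its zeros contribute to $\mathcal Z$ and satisfy $|\beta-\frac12|\leq\eta_j/\ell$. At most $(\nu((0,\delta])+o(1))N_T$ gaps lie in $(\eta_j,\delta]$. Together with (6), this shows that good clusters contain all but $(6\varepsilon+o(1))N_T$ zeros.

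Let $n_m$ be the number of good clusters of size $m$. For large $j$,

$$S:=\sum_{m\leq m_0}m^2n_m\ \geq\ 2\sum_{m\leq m_0}mn_m-n_1\ \geq\ (2-p-15\varepsilon)N_T. \tag{13}$$

Fix $\tau\geq2$ and put $D=\tau\ell$. Let $C$ be a good cluster of size $m$, with smallest ordinate $\gamma_C$. Write its points in $\mathcal Z$ as $i\gamma_C+\xi_1/D,\dots,i\gamma_C+\xi_m/D$. Then all $|\xi_i|$ are at most $\eta_j':=\tau m_0\eta_j$, which tends to 0.

For $r<m$, take the divided difference of $\xi\mapsto e^{-\xi y}$ at $\xi_1,\dots,\xi_{r+1}$, repetitions being allowed, and multiply it by $(-1)^rr!$. The divided difference of $\xi^s$ is a sum of $\binom sr$ monomials of degree $s-r$ in the $\xi_i$. So the result has the form

$$y^r+\sum_{s>r}c_sy^s,\qquad |c_s|\leq\frac{(\eta_j')^{s-r}}{(s-r)!}.$$

After putting $y=x/D$ and multiplying by $e^{-i\gamma_Cx}$, we obtain an element of $\mathcal E$.

In terms of the Legendre polynomials, let

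$$q_m(y)=\sum_{r<m}(2r+1)P_r(1-2y),\qquad\text{so that}\quad q_m(0)=\int_0^1q_m(y)^2dy=m^2.$$

Taking linear combinations of the elements just constructed, we find in $\mathcal E$ a function

$$\varphi_C(x)=e^{-i\gamma_Cx}\Big(q_m(x/D)+\sum_{s\geq1}e_{C,s}(x/D)^s\Big),\qquad \sum_{s\geq1}\max_C|e_{C,s}|=o(1).$$

Let $\varphi$ be the sum of the $\varphi_C$ over the good clusters. Then $\varphi(0)=S$.

The $\gamma_C$ are at mutual distance at least $\delta/\ell$. Applying (12) for each $s$, we see that the terms containing the $e_{C,s}$ have total norm $o((S\ell)^{1/2})$ in $L^2[0,D]$. The remaining part of $\varphi$ is $\sum_mq_m(x/D)S_m(x)$, where $S_m(x)$ is the sum of $e^{-i\gamma_Cx}$ over the good clusters of size $m$. By (12) and polarization, uniformly in $X>0$,

$$\int_0^XS_m(x)\overline{S_{m'}(x)}\,dx=\mathbf 1_{m=m'}\,n_mX+O(S\ell/\delta).$$

Integrating by parts against $q_m(x/D)q_{m'}(x/D)$ and summing over $m,m'$, we obtain

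$$\int_0^D|\varphi(x)|^2dx\leq S\ell\,(\tau+C_0+o(1)),$$

where $C_0$ depends only on $m_0$ and $\delta$. Hence

$$\kappa(\tau\ell)\geq\frac{S}{\ell\,(\tau+C_0+o(1))}.$$

With (13), this proves the proposition when $\tau_0$ is large enough in terms of $C_0$ and $\varepsilon$. □

## A Proof of Lemma 2

We first construct $u_0$ so that $1-\hat u_0(z)$ is extremely close to $LM(\frac12+z)$ near $\mathcal Z$. Then we move some zeros of $1-\hat u_0$ exactly onto $\mathcal Z$.

Call a quantity *negligible* if it is $O(\exp(-c_0\ell^4))$ for some fixed $c_0>0$. This property survives multiplication by $T^{O(1)}$. We will use the bound

$$|L(\sigma+it)|\leq(C_1T)^{d\max(0,-\sigma)+C_1}\qquad(\sigma\geq-\ell^4,\ \ T/2\leq t\leq3T), \tag{14}$$

where $C_1$ depends only on $L$. For $\sigma\geq-1$ this is polynomial growth. For $\sigma<-1$ it follows from (4): the arguments of $\Gamma((1-\bar s+\mu_j)/2)$ and $\Gamma((s+\mu_j)/2)$ differ by the real number $\frac12-\sigma$, so by the recurrence relation and Stirling's formula their ratio is at most $(O(T))^{3/2-\sigma}$ in modulus.

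**Truncating $L$.** Put $X=T^{d+\varepsilon/4}$ and

$$V(y)=\frac1{2\pi i}\int_{(2)}y^{-w}e^{w^2/\ell^2}\frac{dw}w=\frac{\ell}{2\sqrt\pi}\int_{\log y}^\infty e^{-\ell^2x^2/4}dx.$$

For $|\sigma-\frac12|\leq1$ and $T\leq t\leq2T$ we have, with $s=\sigma+it$,

$$\sum_{n\geq1}\lambda(n)n^{-s}V(n/X)=\frac1{2\pi i}\int_{(2)}L(s+w)X^we^{w^2/\ell^2}\frac{dw}w.$$

The part with $|\mathrm{Im}(w)|\geq\ell^4$ is negligible. We move the rest to $\mathrm{Re}(w)=-Y$, where $Y=\varepsilon\ell^3/8$, and pick up the residue $L(s)$. By (14), the horizontal segments contribute $\exp(-\ell^6+O(\ell^4))$, and the new vertical segment contributes at most

$$\exp\big(-\tfrac14\varepsilon Y\ell+Y^2\ell^{-2}+O(\ell^3)\big)=\exp\big(-\tfrac1{64}\varepsilon^2\ell^4+O(\ell^3)\big).$$

By the Gaussian formula for $V$, the terms with $n>T^{d+\varepsilon/2}$ have negligible sum, and $1-V(1/X)$ is negligible. So, in this range of $s$, the function $L$ differs negligibly from

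$$L_0(s)=1+\sum_{2\leq n\leq T^{d+\varepsilon/2}}\lambda(n)V(n/X)n^{-s}.$$

Since $a(1)=1$, we can write

$$F(z):=1-L_0M(\tfrac12+z)=\sum_{2\leq n\leq T^{\theta+d+\varepsilon/2}}b(n)n^{-z},\qquad |b(n)|\leq T^{O(1)}.$$

**A window.** Let $r=\lceil\ell^4\rceil$ and

$$\Phi(y)=c_r\Big(\frac{\sin(y/8r)}{y/8r}\Big)^{2r},\qquad W(z)=\int_{T+\varepsilon H/2}^{T+H-\varepsilon H/2}\Phi(-iz-y)\,dy,$$

where $c_r\leq1$ is chosen so that $\int_{\mathbf R}\Phi=1$. Then $0\leq W(it)\leq1$ for real $t$. The function $\Phi$ has exponential type $\frac14$, so by the Paley–Wiener theorem $W=\hat w$ for some $w\in L^2[-\frac14,\frac14]$, and $\|w\|^2\leq H$.

We have $|\Phi(y)|\leq e^{|\mathrm{Im}(y)|/4}(8r/|y|)^{2r}$. Since $H\geq\ell^5$, for large $T$

$$\int_{|y|\geq\varepsilon H/2}(8r/|y|)^{2r}dy\leq He^{-2r}.$$

It follows that $\int_{t\notin[T,T+H]}W(it)^2dt$ is negligible. The integral of $\Phi$ along any horizontal line is 1, so it also follows that $1-W(z)$ is negligible in the rectangle

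$$\mathcal R=\{z:\ |\mathrm{Re}(z)|\leq1,\ \ T+\varepsilon H\leq\mathrm{Im}(z)\leq T+H-\varepsilon H\}.$$

Define

$$u_0(x)=\sum_nb(n)\,w(x-\log n),\qquad\text{so that}\quad\hat u_0=WF.$$

For large $T$ this function is supported in $[\log2-\frac14,D_1]$, and $\log2-\frac14>\frac14$. It satisfies (iii), and $\|u_0\|\leq T^{O(1)}$. If we put $f(z)=LM(\frac12+z)$ and $f_0=1-\hat u_0$, then

$$f_0(z)-f(z)=(1-W(z))F(z)+\big((L_0-L)M\big)(\tfrac12+z) \tag{15}$$

is negligible in $\mathcal R$.

**Matching the zeros.** Let $\delta=T^{-K}$, where $K$ is a large constant, fixed below. Let $R=C_2\ell$, where $C_2$ is so large that $|f(R+it)|\geq\frac12$ for all real $t$. This is possible by (1).

Take $z_0=R+it$ with $T\leq t\leq2T$. By (1) and (14), $|f|\leq\exp(O(\ell^2))$ in the disc $|z-z_0|\leq8R$. By Jensen's formula, $f$ has $O(\ell^2)$ zeros $\alpha$ with $|\alpha-z_0|\leq4R$. Let

$$P(z)=\prod_\alpha\frac{z-\alpha}{z_0-\alpha}.$$

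Then $|P|\geq1$ on the circle $|z-z_0|=8R$, so $|f/P|\leq\exp(O(\ell^2))$ inside it. The function $f/P$ has no zero in $|z-z_0|\leq4R$, and has modulus at least $\frac12$ at $z_0$. Harnack's inequality therefore gives $|f/P|\geq\exp(-O(\ell^2))$ for $|z-z_0|\leq2R$. Varying $t$, we conclude that

$$|f(z)|\geq\exp(-O(\ell^3)) \tag{16}$$

for every $z\in\mathcal R$ at distance at least $\delta$ from all zeros of $f$.

Form the union of the open discs of radius $\delta$ around the zeros of $f$, and let $\Omega$ be a connected component which meets $\mathcal Z$. There are $O(\ell^2)$ zeros of $f$ within distance 1 of any point of $\mathcal Z$. Hence $\Omega$ has diameter $O(\ell^2\delta)$, and its closure lies in $\mathcal R$.

On the boundary of $\Omega$ we have $|f_0-f|<|f|$, by (15) and (16). By Rouché's theorem, $f_0$ and $f$ have the same number of zeros in $\Omega$. Since $f$ vanishes on $\mathcal Z$, we can match $\mathcal Z$ with a sub-multiset of the zeros of $f_0$ in such a way that matched points are at distance $O(\ell^2\delta)$.

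**Moving the zeros.** Suppose that $u\in L^2[0,D_1]$, and that $\hat u(\alpha)=1$ with $|\mathrm{Re}(\alpha)|\leq1$. Define $g$ on $[0,D_1]$ by

$$g(x)=\int_x^{D_1}u(y)e^{-\alpha(y-x)}dy.$$

Then $g(0)=1$, $g(D_1)=0$ and $g'=\alpha g-u$, so that $(z-\alpha)\hat g(z)=1-\hat u(z)$. Young's inequality gives $\|g\|\leq D_1e^{D_1}\|u\|$. For any $\alpha'$, the function $u^\sharp=u-(\alpha-\alpha')g$ belongs to $L^2[0,D_1]$ and satisfies

$$1-\widehat{u^\sharp}(z)=(1-\hat u(z))\,\frac{z-\alpha'}{z-\alpha},\qquad \|u^\sharp-u\|\leq|\alpha-\alpha'|\,D_1e^{D_1}\|u\|.$$

Starting from $u_0$, we apply this operation to each matched pair in turn, and call the result $u_1$. Then (i) holds, and

$$\|u_1-u_0\|\leq\Big(\big(1+O(\ell^2\delta D_1e^{D_1})\big)^{|\mathcal Z|}-1\Big)\|u_0\|.$$

The quantities $e^{D_1}$, $|\mathcal Z|$ and $\|u_0\|$ are bounded by a power of $T$ which does not depend on $K$. So the right-hand side is at most $T^{-1}$ when $K$ is large enough, which completes the proof of (ii). □

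## B Proof of Lemma 3

Let $h:\mathbf R\to[0,1]$ be smooth, compactly supported and equal to 1 on $[0,1]$. We choose it so that

$$(c-1-\log c)\int_{\mathbf R}h(t)dt\leq c-1-\log c+\eta. \tag{17}$$

Define $\psi(x)=\frac1\pi\int h(y)e^{ixy}dy$ for $x\geq0$, and $\psi(x)=0$ for $x<0$. Then $\psi\in L^1\cap L^2$. By Fourier inversion, $\mathrm{Re}\,\hat\psi(it)=h(t)$. Integration by parts gives $\hat\psi(z)\ll(1+|z|)^{-1}$ for $\mathrm{Re}(z)\geq0$.

Put $a=-\frac12\log c$ and $G_0=\exp(-a\hat\psi)$. Then $|G_0(it)|^2=c^{h(t)}$, and $G_0=1-\hat v_0$ with

$$v_0=\sum_{j\geq1}\frac{(-1)^{j-1}a^j}{j!}\,\psi^{*j}.$$

This series converges in $L^1$ and in $L^2$, and $v_0$ is supported in $[0,\infty)$.

The function $1-G_0-a\hat\psi$ is holomorphic for $\mathrm{Re}(z)>0$, continuous up to the boundary, and $O((1+|z|)^{-2})$. Its integral along the imaginary axis therefore vanishes. Using the identity $|1-G_0|^2=|G_0|^2-1+2\,\mathrm{Re}(1-G_0)$, we get

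$$2\pi\|v_0\|^2=\int_{\mathbf R}\big(c^{h(t)}-1-h(t)\log c\big)dt.$$

The function $y\mapsto c^y-1-y\log c$ is convex and vanishes at 0, so on $[0,1]$ it is at most $y(c-1-\log c)$. By (17),

$$2\pi\|v_0\|^2\leq c-1-\log c+\eta.$$

Finally, let $v(x)=He^{iTx}v_0(Hx)$ for $0\leq x\leq\frac14$. Then $\|v\|^2\leq H\|v_0\|^2$, and for all real $t$

$$\Big|G(it)-G_0\Big(i\,\frac{t-T}H\Big)\Big|\leq\int_{H/4}^\infty|v_0(x)|dx=o(1).$$

Since $|G_0(it)|^2$ is at most 1 everywhere and equals $c$ for $0\leq t\leq1$, the function $v$ has the required properties. □

## References

[BBLS] Báez-Duarte, L., Balazard, M., Landreau, B. and Saias, E.: Notes sur la fonction $\zeta$ de Riemann, 3, Adv. Math. 149 (2000), 130–144.

[BG] Bettin, S. and Gonek, S.M.: The $\theta=\infty$ conjecture implies the Riemann hypothesis, Mathematika 63 (2017), 29–33.

[Bu] Burnol, J.-F.: A lower bound in an approximation problem involving the zeros of the Riemann zeta function, Adv. Math. 170 (2002), 56–70.

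[Co] Conrey, J.B.: More than two fifths of the zeros of the Riemann zeta function are on the critical line, J. reine angew. Math. 399 (1989), 1–26.

[CKLT] Conrey, J.B., Kwan, C.-H., Lin, Y. and Turnage-Butterbaugh, C.L.: Critical zeros and unconditional mean value theorems for twisted PGL(2) and PGL(3) $L$-functions, arXiv:2607.00282 (2026).

[Fa] Farmer, D.W.: Long mollifiers of the Riemann zeta-function, Mathematika 40 (1993), 71–87.

[Fu] Fujii, A.: On the distribution of the zeros of the Riemann zeta function in short intervals, Bull. Amer. Math. Soc. 81 (1975), 139–142.

[GS] Grenander, U. and Szegő, G.: Toeplitz forms and their applications, University of California Press, 1958.

[HJ] Horn, R.A. and Johnson, C.R.: Matrix analysis, 2nd edition, Cambridge University Press, 2013.

[IK] Iwaniec, H. and Kowalski, E.: Analytic number theory, AMS Colloquium Publications 53, 2004.

[MV] Montgomery, H.L. and Vaughan, R.C.: Hilbert's inequality, J. London Math. Soc. (2) 8 (1974), 73–82.

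[Ra] Radziwiłł, M.: Limitations to mollifying $\zeta(s)$, arXiv:1207.6583 (2012).

[Sel] Selberg, A.: Contributions to the theory of the Riemann zeta-function, Arch. Math. Naturvid. 48 (1946), 89–155.

[Tit] Titchmarsh, E.C.: The theory of the Riemann zeta-function, 2nd edition (revised by D.R. Heath-Brown), Oxford University Press, 1986.
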